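\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Bor}{\mathrm{Bor}}
\renewcommand{\L}{\Lambda}
\newcommand{\G}{\Gamma}
\newcommand{\s}{\sigma}
\renewcommand{\t}{\tau}

\title{Products of free groups and measure equivalence\\ of simple Kac-Moody lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of L\'opez Neumann's theorem that finitely presented, simple,
Kazhdan Kac-Moody lattices fall into infinitely many measure equivalence classes.
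We compare the number of commuting free subgroups in one lattice with the dimension
of the buildings of another. No $\ell^2$-Betti numbers are used.

\vspace*{2mm}\noindent 2020 Mathematics Subject Classification: 20E32, 20E42, 20J06, 37A20.

\vspace*{2mm}\noindent Keywords and Phrases: Simple groups, measure equivalence,
Kac-Moody groups, cohomological dimension, mass transport.
\end{abstract}

\section{Introduction}

The first infinite groups known to be at once finitely presented, simple and Kazhdan
were the Kac-Moody lattices of Caprace and R\'emy \cite{CR09}. They form infinitely many
quasi-isometry classes \cite{CR10}, and L\'opez Neumann \cite{LN} showed that they also
form infinitely many measure equivalence classes. This note gives a simpler proof of his
theorem, in the following form.

\begin{thm}\label{main}
There are Kac-Moody lattices $\L_1,\L_2,\ldots$ over finite fields, with non-affine Weyl
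groups, such that each $\L_n$ is finitely presented, simple and Kazhdan, and $\L_m$ is not
measure equivalent to $\L_n$ when $m>8n$. In particular, these groups represent infinitely
many measure equivalence classes.
\end{thm}

The proof in \cite{LN} finds a nonzero $\ell^2$-Betti number of high degree for each
lattice. It combines the formula of Dymara and Januszkiewicz for the $L^2$-Betti numbers
of the completed groups \cite{DJ}, a study of subcomplexes of the Davis chamber, Petersen's
K\"unneth formula and his theorem on lattices \cite{Pet}, and Gaboriau's proportionality
theorem \cite{Gab02}. Later constructions of groups that are pairwise not measure
equivalent \cite{FFSun,FFSau} also rely on $\ell^2$-Betti numbers, and do not address
finitely presented simple groups.

We use none of these tools, and we compute no invariant of the lattices. It is enough to
know one subgroup and one action of each, because of the following inequality. Here $F_r$
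is the free group of rank $r$, and $F_r^k$ is the direct product of $k$ copies of it.

\begin{thm}\label{obstruction}
Let $\G$ and $\L$ be measure equivalent countable groups. Suppose that $\G$ contains
$F_2^k$, and that $\L$ acts cellularly, with finite cell stabilizers, on a contractible
CW complex of dimension $d$. Then $k\leq d$.
\end{thm}

Our group $\L_n$ contains a copy of $F_2^n$, lifted from its Weyl group, and acts on a
product of two buildings of total dimension at most $8n$. This gives Theorem \ref{main}.

Theorem \ref{obstruction} is not new as a statement. It follows from Gaboriau's theory of
ergodic dimension \cite{Gab02}; see also \cite[Section 1.3]{GN}, and \cite[Section 6]{ST}
for a homological version of that dimension. Gaboriau used two-sided estimates of ergodic
dimension to separate lattices in the groups $\mathrm{SO}(2n+1,1)$ (see \cite{Gab05}),
and the quasi-isometry result of \cite{CR10} has a similar pattern, with flats in place of
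products of free groups. Our contribution is to apply this idea to the measure equivalence
of Kac-Moody lattices, and to prove Theorem \ref{obstruction} directly, from Shapiro's
lemma and the polar decomposition. The only deep input left is that the groups are finitely
presented, simple, Kazhdan lattices, which \cite{LN} also takes from the literature.
Unlike \cite{LN}, we obtain no non-vanishing result for their $\ell^2$-Betti numbers.

Section 2 recalls the definitions and the facts we need about Kac-Moody groups.

Section 3 proves Theorem \ref{obstruction} by playing a vanishing result against a
non-vanishing result.

Section 4 defines the groups $\L_n$ and proves Theorem \ref{main}.

\section{Couplings and groups acting on buildings}

\subsection{Measure equivalence}

\begin{defn}
Two countable groups $\G$ and $\L$ are \textit{measure equivalent} if they have commuting,
free, measure preserving Borel actions on a standard Borel space $\Omega$ with a nonzero
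measure, each action having a Borel fundamental domain of finite measure. We call $\Omega$
a \textit{coupling}.
\end{defn}

After removing an invariant null set, we may assume that the translates of each fundamental
domain partition $\Omega$. Every subgroup $H\leq\G$ then has a Borel fundamental domain
too, possibly of infinite measure. Identifying $Y=\Omega/\L$ with a fundamental domain of
$\L$ and normalizing the measure, we obtain a $\G$-invariant probability measure on $Y$.

Let a group $H$ act on a Borel space $Y$, and let $V$ be a countable $\Q H$-module. We write
$\Bor(Y,V)$ for the $\Q H$-module of all Borel maps $f\colon Y\to V$, with
$(hf)(y)=h\cdot f(h^{-1}y)$. Maps that agree almost everywhere are not identified.

\subsection{Kac-Moody groups}\label{KMsection}

Let $C=(c_{ij})$ be a generalized Cartan matrix of size $r$, with simple roots $\alpha_i$
and Weyl group $W=\langle s_1,\ldots,s_r\rangle$. For $i\neq j$, the product $s_is_j$ has
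order $2,3,4$ or $6$ when $c_{ij}c_{ji}=0,1,2$ or $3$ respectively. If no other value
occurs, $W$ is called \textit{$2$-spherical}.

Let $G$ be the simply connected split Kac-Moody group of type $C$ over $\mathbb{F}_q$
\cite{Tits}. It is generated by its root groups $U_\alpha$. Put $\L=G/Z(G)$. There are a
subgroup $N\leq G$ and a surjection $N\to W$, whose kernel contains $Z(G)$, such that
$s_i$ has a lift in $N\cap\langle U_{\alpha_i},U_{-\alpha_i}\rangle$
\cite[Sections 0.3 and 1.1]{CR09}. By the defining relations of $G$, the groups
$U_{\pm\alpha_i}$ commute with the groups $U_{\pm\alpha_j}$ when $c_{ij}=0$. Passing to
$\L$, we get elements $\tilde s_1,\ldots,\tilde s_r\in\L$ and a homomorphism $\nu$ with
\begin{equation}\label{lifts}
\nu\colon\langle\tilde s_1,\ldots,\tilde s_r\rangle\to W,\qquad
\nu(\tilde s_i)=s_i,\qquad
\tilde s_i\tilde s_j=\tilde s_j\tilde s_i\ \text{ if } c_{ij}=0 .
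\end{equation}

The group $\L$ acts on two buildings of type $W$. Let $X_+$ and $X_-$ be their Davis
realizations. These are locally finite simplicial complexes, and they are CAT(0), hence
contractible \cite{Dav}. Their simplices are chains of spherical residues, so they have
dimension at most $r$. Let $G_\pm$ be the closure of the image of $\L$ in $\Aut(X_\pm)$.

\begin{thm}\label{KM}
Suppose that $W$ is irreducible, infinite, non-affine and $2$-spherical, and that
$q>1764^r$. Then:

\noindent 1. The diagonal map embeds $\L$ as a lattice in $G_+\times G_-$.

\noindent 2. The group $\L$ is finitely presented, simple and Kazhdan.
\end{thm}

Assertion 1 is R\'emy's lattice theorem \cite{Rem}. Assertion 2 is the corollary on simple
Kazhdan groups in the introduction of \cite{CR09}, which relies on \cite{AM} for finite
presentation and on \cite{DJ} for property (T).

\section{Cohomology of products of free groups}

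\subsection{Vanishing}

The first lemma is a version, for ordinary cohomology, of the reciprocity that Monod and
Shalom use in bounded cohomology \cite[Section 4]{MS}. Since we allow all Borel maps, no
integrability condition on the coupling is needed.

\begin{lem}\label{vanishing}
Let $\Omega$ be a coupling of $\G$ and $\L$, and let $Y=\Omega/\L$. Suppose that $\L$ acts
cellularly, with finite cell stabilizers, on a contractible CW complex $X$ of dimension $d$.
Then for every subgroup $H\leq\G$ and every countable $\Q H$-module $V$,
\[
H^k(H,\Bor(Y,V))=0\qquad\text{for } k>d.
\]
\end{lem}

\begin{proof}
Let $\L$ act trivially on $V$, and consider the $(H\times\L)$-module $M=\Bor(\Omega,V)$.
Note that $M^\L=\Bor(Y,V)$.

Let $K$ be either $H$ or $\L$, and let $D\subseteq\Omega$ be a Borel fundamental domain
for $K$. Sending $f\in M$ to the family $((gf)|_D)_{g\in K}$ identifies the $K$-module $M$
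with the coinduced module of all maps $K\to\Bor(D,V)$. By Shapiro's lemma
\cite[III.6]{Bro}, $H^i(K,M)=0$ for $i>0$. Both Hochschild-Serre spectral sequences of
$H\times\L$ therefore collapse, and
\[
H^k(H,M^\L)\cong H^k(H\times\L,M)\cong H^k(\L,M^H).
\]
The cellular chain modules $C_i(X;\Q)$ are direct sums of modules induced from finite
subgroups of $\L$, so they are projective over $\Q\L$. They form a resolution of $\Q$ of
length $d$. Hence the right-hand side vanishes for $k>d$.
\end{proof}

\subsection{Non-vanishing}

For a set $B$, let $\Q[B]\subseteq\ell^2(B)$ be the space of finitely supported rational
functions on $B$, with basis $(e_\t)_{\t\in B}$. The next lemma is an equivariant form of
the fact that one needs at least $b$ vectors to span $\Q^b$. It is an instance of the basic
inequality for Murray-von Neumann dimension, and we prove it by mass transport, as in
\cite{BLPS}.

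\begin{lem}\label{counting}
Let a countable group $H$ act on a standard probability space $(Y,\mu)$, preserving $\mu$.
Let $H$ act freely on sets $A$ and $B$, with finite numbers $a$ and $b$ of orbits. Suppose
that $v_\s\colon Y\to\Q[B]$, for $\s\in A$, are Borel maps such that
\[
v_{h\s}(hy)=h\cdot v_\s(y)\qquad (h\in H,\ \s\in A,\ y\in Y),
\]
and that for every $y$ the vectors $v_\s(y)$ span $\Q[B]$. Then $b\leq a$.
\end{lem}

\begin{proof}
Choose sets $A_0\subseteq A$ and $B_0\subseteq B$ of orbit representatives, and a function
$\varphi\colon B\to\Q_{>0}$ with sum at most $1$. For $\s\in A_0$, divide $v_\s(y)$ by
$1+\max_\t|v_\s(y)(\t)|/\varphi(\t)$, which is finite because $v_\s(y)$ has finite support.
Rescale the other vectors equivariantly. The hypotheses still hold, and now
\[
|v_{h\s}(y)(\t)|\leq\varphi(h^{-1}\t)\qquad(h\in H,\ \s\in A_0,\ \t\in B).
\]
So the matrix with columns $v_\s(y)$, $\s\in A$, has absolute column sums at most $1$ and
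absolute row sums at most $a$. By Schur's test it defines an operator
$T_y\colon\ell^2(A)\to\ell^2(B)$ of norm at most $\sqrt a$. This operator has dense range,
and $T_{hy}=hT_yh^{-1}$.

Let $U_y$ be the partial isometry in the polar decomposition of $T_y$. It is the strong limit
of $T_y(T_y^*T_y+1/n)^{-1/2}$ as $n\to\infty$. Thus $U_{hy}=hU_yh^{-1}$, and the matrix
entries of $U_y$ are Borel in $y$ (approximate $(t+1/n)^{-1/2}$ by polynomials on $[0,a]$).
Since $T_y$ has dense range, $U_y^*$ is an isometry. Therefore the function
\[
p(\s,\t)=\int_Y|\langle U_ye_\s,e_\t\rangle|^2\,d\mu(y)
\]
satisfies
\[
\sum_{\s\in A}p(\s,\t)=1,\qquad \sum_{\t\in B}p(\s,\t)\leq1,\qquad p(h\s,h\t)=p(\s,\t),
\]
the last identity because $\mu$ is invariant. It follows that
\[
b=\sum_{\t\in B_0}\sum_{\s\in A_0}\sum_{h\in H}p(h\s,\t)
 =\sum_{\s\in A_0}\sum_{\t\in B_0}\sum_{h\in H}p(\s,h^{-1}\t)\leq a.\qedhere
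\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{obstruction}]
Suppose that $k>d$. Let $\Omega$ be a coupling and $Y=\Omega/\L$. Since $F_2$ contains
$F_{k+1}$, the group $\G$ contains $H=F_{k+1}^k$.

The group $H$ acts freely on the product $\Pi$ of $k$ Cayley trees of $F_{k+1}$, a
contractible cube complex of dimension $k$. Orient its cells $H$-invariantly. Let $A$ be the
set of $(k-1)$-cells and $B$ the set of $k$-cells. The numbers of orbits are
\[
a=k(k+1)^{k-1}\qquad\text{and}\qquad b=(k+1)^k,
\]
so $a<b$.

The cohomology of $H$ with coefficients in $L=\Bor(Y,\Q[B])$ is computed by the
$H$-equivariant cellular cochains of $\Pi$ with values in $L$. Consider the equivariant
$k$-cochain that sends $\t\in B$ to the constant map $y\mapsto e_\t$. It is a cocycle,
because $\Pi$ has no $(k+1)$-cells. By Lemma \ref{vanishing} it is the coboundary of an
equivariant cochain $A\to L$, $\s\mapsto v_\s$. Equivariance means that
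$v_{h\s}(hy)=h\cdot v_\s(y)$, and the coboundary equation reads
\[
e_\t=\sum_{\s\text{ facet of }\t}\pm\,v_\s(y)\qquad(\t\in B,\ y\in Y).
\]
So for every $y$ the vectors $v_\s(y)$ span $\Q[B]$. Lemma \ref{counting} gives $b\leq a$,
a contradiction.
\end{proof}

\section{An explicit family of Kac-Moody lattices}

For $n\geq1$, consider the generalized Cartan matrix of size $4n$ given by
\[
c_{ii}=2,\qquad c_{i,i+1}=-1,\qquad c_{i+1,i}=-3,\qquad c_{ij}=0\ \text{ if }|i-j|\geq2 .
\]
The Coxeter diagram of its Weyl group $W$ is a path with all edges labelled $6$:
\[
\underset{s_1}{\bullet}\overset{6}{\text{------}}
\underset{s_2}{\bullet}\overset{6}{\text{------}}
\underset{s_3}{\bullet}\overset{6}{\text{------}}
\ \cdots\ \overset{6}{\text{------}}\underset{s_{4n}}{\bullet}
\]
Choose a prime power $q>1764^{4n}$, and let $\L_n=G/Z(G)$ be the corresponding group over
$\mathbb{F}_q$, as in Section \ref{KMsection}.

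\begin{prop}\label{family}
The group $\L_n$ has the following properties.

\noindent 1. It contains $F_2^n$.

\noindent 2. It is a finitely presented, simple, Kazhdan Kac-Moody lattice with non-affine
Weyl group.

\noindent 3. It acts cellularly, with finite cell stabilizers, on a contractible CW complex
of dimension at most $8n$.
\end{prop}

\begin{proof}
For $1\leq j\leq n$, put $I_j=\{4j-3,4j-2,4j-1\}$ and $W_j=\langle s_i: i\in I_j\rangle$.
The group $W_j$ is the $(2,6,6)$ triangle group. As $\frac12+\frac16+\frac16<1$, it is a
cocompact reflection group of the hyperbolic plane, so it contains $F_2$. No edge of the
diagram joins two different sets $I_j$, so the $W_j$ generate their direct product in $W$.

By \eqref{lifts}, the subgroups $N_j=\langle\tilde s_i:i\in I_j\rangle$ of $\L_n$ commute
with one another, and $\nu(N_j)=W_j$. Since $F_2$ is free, an embedding $F_2\to W_j$ lifts to
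a homomorphism $F_2\to N_j$. These lifts combine into a homomorphism $F_2^n\to\L_n$. Its
composition with $\nu$ is injective, which proves Assertion 1.

The diagram is connected and its labels are finite, so $W$ is irreducible and $2$-spherical.
Since $W$ contains $F_2$, it is not virtually abelian, so it is neither finite nor affine.
Theorem \ref{KM} gives Assertion 2.

Finally, $X_+\times X_-$ is contractible of dimension at most $8n$. As $X_\pm$ are locally
finite, its cells have compact stabilizers in $G_+\times G_-$. These meet the discrete
subgroup $\L_n$ in finite groups, which proves Assertion 3.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Assertion 2 of Proposition \ref{family}, the groups $\L_n$ are of the required kind.
If $\L_m$ is measure equivalent to $\L_n$, then Assertions 1 and 3 together with Theorem
\ref{obstruction} give $m\leq8n$. In particular, no two of the groups
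$\L_1,\L_9,\L_{81},\ldots$ are measure equivalent.
\end{proof}

\begin{rem}
A reader willing to quote \cite{Gab02} can skip Section 3. Ergodic dimension is a measure
equivalence invariant, and Proposition \ref{family} places that of $\L_n$ between $n$ and
$8n$, the lower bound coming from the nonzero $n$-th $\ell^2$-Betti number of $F_2^n$.
\end{rem}

\end{document}
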